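\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Not}[Thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\vt}{{\!\vartriangle\!}}
\newcommand{\Zn}{\Z^n_\vt}
\newcommand{\Nn}{\N^n_\vt}
\newcommand{\Lanr}{\Lambda_\vt(n,r)}
\newcommand{\Thn}{\Theta_\vt(n)}
\newcommand{\Thp}{\Theta^+_\vt(n)}
\newcommand{\Thr}{\Theta_\vt(n,r)}
\newcommand{\bD}{\boldsymbol{\mathfrak D}_\vt(n)}
\newcommand{\dbD}{\dot{\boldsymbol{\mathfrak D}}_\vt(n)}
\newcommand{\D}{\mathfrak D_\vt(n)}
\newcommand{\Dz}{\mathfrak D^0_\vt(n)}
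\newcommand{\Dpm}{\mathfrak D^\pm_\vt(n)}
\newcommand{\dD}{\dot{\mathfrak D}_\vt(n)}
\newcommand{\hD}{\widehat{\dot{\mathfrak D}}_\vt(n)}
\newcommand{\Sr}{\mathcal S_\vt(n,r)}
\newcommand{\gl}{\widehat{\mathfrak{gl}}_n}
\newcommand{\Ugl}{\mathcal U(\gl)}
\newcommand{\UZ}{\mathcal U_{\Z}(\gl)}
\newcommand{\E}{E^\vartriangle}
\newcommand{\tu}{\widetilde u}
\newcommand{\tK}{\widetilde K}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bd}{\mathbf d}
\newcommand{\fd}{\mathfrak d}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bo}{\mathbf 0}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\tr}{{}^t\!}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}

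\begin{document}
\title[Integral affine Schur--Weyl reciprocity]
{Integral affine Schur--Weyl reciprocity via integer-valued polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\dD$ and $\UZ$ be the lattices which the Hall algebra of a cyclic quiver
determines in modified quantum affine $\mathfrak{gl}_n$ and in the enveloping
algebra of the loop algebra $\gl$. Fu proved that these lattices are
subalgebras and that they map onto the integral affine Schur algebras. We give
one short proof for both cases. It shows that an element has integral image in
every affine Schur algebra exactly when its coefficients in the triangular
decomposition are integer-valued. No commutator formula or multiplication
formula is computed. A parity argument then yields the stronger theorem of Du
and Fu on the unmodified quantum algebra.
\end{abstract}
\maketitle

\section{Introduction}

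One half of Schur--Weyl reciprocity over $\Z$ says that the Kostant form of
$\mathcal U(\mathfrak{gl}_n)$ maps onto the integral Schur algebra \cite{CL}.
Its quantum analogue is due to Du \cite{Du95}. In affine type, Deng, Du and Fu
\cite{DDF} showed that the affine quantum Schur algebra over $\Q(v)$ is a
quotient of the double Ringel--Hall algebra $\bD$ of a cyclic quiver.

The integral Hall algebra provides a lattice $\D$ in $\bD$, a lattice $\dD$ in
the modified algebra $\dbD$, and a lattice $\UZ$ in the enveloping algebra
$\Ugl$ of $\gl=\mathfrak{gl}_n(\Q)\otimes\Q[t,t^{-1}]$. It is not evident from
the definitions that any of them is closed under multiplication. Let $\Sr$ be
the affine quantum Schur algebra over $\sZ=\Z[v,v^{-1}]$, and let $\Sr_\Z$ be
its specialization at $v=1$. The main theorem of Fu
\cite[4.2, 4.3, 6.5, 6.7]{Fu13} consists of the following statements, for all
$n\geq2$ and $r\geq0$.
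\begin{itemize}
\item[(I)] $\dD$ is a $\sZ$-subalgebra of $\dbD$, and the natural
homomorphism $\dot\zeta_r$ maps it onto $\Sr$.
\item[(II)] $\UZ$ is a $\Z$-subalgebra of $\Ugl$, and the natural
homomorphism $\eta_r$ maps it onto $\Sr_\Z$.
\end{itemize}

The proof in \cite{Fu13} takes as input a triangular relation and an integral
basis theorem for $\Sr$ from \cite[3.7.3, 3.7.7]{DDF}. To pass from (I) to
(II), it computes the commutators of all indecomposable generators of $\bD$,
specializes them, and checks the relations of $\gl$ in a completion. A second
proof of (II) uses multiplication formulas and a stabilization property for
affine Schur algebras \cite{Fu18}. Du and Fu \cite{DF19} later proved the
conjecture \cite[3.8.6]{DDF} that $\D$ itself is a subalgebra. They use the
realization of $\bD$ in \cite{DF15} and integral versions of its
multiplication formulas. See \cite{Fu26,FH26} for recent work on affine
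Schur--Weyl duality.

We will deduce all these results from a single criterion,
Proposition~\ref{criterion}. The coefficients of an element of $\bD$ or $\Ugl$
in the triangular decomposition are functions on the weight lattice. The
criterion says that they take integral values if and only if the element has
integral image in every affine Schur algebra. The second condition is clearly
preserved by products, and this gives (I) and (II) in Theorems~\ref{modified}
and~\ref{classical}. The criterion has a two-step proof. Intersecting two
lattice chains shows that a leading coefficient is integral at all large
weights, and a linear recurrence carries integrality to the other weights. The
first step also proves surjectivity.

Several ingredients have earlier sources. Lemma~\ref{triangular} is a coarse
form of the triangular relation of \cite[\S3.7]{DDF}, with one integer in place
of a partial order on matrices. We prove it by the argument that Jensen and Su
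\cite[\S4]{JS} use for finite flags. The idea of detecting integrality in a
Schur algebra of large degree comes from \cite[4.1]{Fu13}, where it is applied
to the structure constants of $\dbD$ after translating the weight by a multiple
of $(1,\dots,1)$. Lemma~\ref{Newton} is Newton interpolation (cf.\ \cite{HH}),
and parity gradings like the one in Theorem~\ref{unmodified} are familiar in
finite type (cf.\ \cite{HL}). What we add is the criterion for arbitrary
elements. It applies to $\Ugl$ directly and to $\bD$ through the parity
grading, and so it replaces the computations described above.

From the literature we take only the constructions needed to state (I) and
(II). These are the algebra $\bD$ with its triangular decomposition, the
algebra $\Sr$, and the homomorphisms $\zeta_r$, $\theta^\pm$ and $\eta_r$ over
the ground fields. Each is recalled where it is first used. We do not assume
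that $\zeta_r$ or $\eta_r$ is surjective.

The paper is arranged as follows. The algebras $\bD$ and $\dbD$ are recalled in
\S2, and the criterion is proved in \S3. In \S4 we prove (I) and the theorem of
Du and Fu. In \S5 we prove (II), and then recover the description of $\UZ$
inside a completion given in \cite[6.5]{Fu13}.

\begin{Not}
Fix $n\geq2$. Let $\Zn$ (resp., $\Nn$) be the set of $n$-periodic sequences
$\la=(\la_i)_{i\in\Z}$ of integers (resp., nonnegative integers), ordered
componentwise. Let $\be_1,\dots,\be_n$ be the standard basis of $\Zn$. Put
$\sigma(\la)=\la_1+\dots+\la_n$ and $\Lanr=\{\la\in\Nn\mid\sigma(\la)=r\}$.

Let $\Thn$ be the set of matrices $A=(a_{i,j})_{i,j\in\Z}$ over $\N$ with
$a_{i+n,j+n}=a_{i,j}$ and with finitely many nonzero entries in each row and
column. Let $\Thp$ be the subset of strictly upper triangular matrices. The
matrix $\E_{i,j}$ has entry $1$ in the positions $(i+kn,j+kn)$, $k\in\Z$, and
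$0$ elsewhere. We write $\tr A$ for the transpose of $A$, and $\ro(A)$ and
$\co(A)$ for its sequences of row and column sums. By periodicity
$\sigma(\ro(A))=\sigma(\co(A))$, and $\Thr$ is the set of $A\in\Thn$ for which
this number is $r$. Finally, for $A\in\Thn$ put
\[
\bd(A)=\Big(\sum_{s\leq i<t}a_{s,t}\Big)_{i\in\Z}\in\Nn,
\qquad \fd(A)=\sigma(\bd(A))\in\N .
\]
Both depend only on the entries of $A$ strictly above the diagonal.
\end{Not}

\section{The double Ringel--Hall algebra and its modified form}

The nilpotent representations of the cyclic quiver with $n$ vertices are
indexed by $\Thp$. The representation $M(A)$ contains the indecomposable with
top $i$ and length $j-i$ with multiplicity $a_{i,j}$, and its dimension vector
is $\bd(A)$. Let $\varphi^C_{A,B}\in\Z[v^2]$ be the Hall polynomial which
counts the submodules of $M(C)$ isomorphic to $M(B)$ with quotient isomorphic
to $M(A)$. It vanishes unless $\bd(C)=\bd(A)+\bd(B)$. Put
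$\langle\la,\mu\rangle=\sum_{i=1}^n\la_i(\mu_i-\mu_{i+1})$. For $\la\in\Nn$ put
$A_\la=\sum_{i=1}^n\la_i\E_{i,i+1}$, so that $\bd(A_\la)=\la$.

The double Ringel--Hall algebra $\bD$ of \cite[Ch.~2]{DDF} is the
$\Q(v)$-algebra with generators $K_i^{\pm1}$ ($1\leq i\leq n$) and $u_A^\pm$
($A\in\Thp$) and with the following relations.
\begin{itemize}
\item[(R1)] The $K_i$ commute and have inverses $K_i^{-1}$, and $u_0^\pm=1$.
\item[(R2)] $K_iu_A^\pm=v^{\pm\langle\bd(A),\be_i\rangle}u_A^\pm K_i$.
\item[(R3)] $u_A^+u_B^+=v^{\langle\bd(A),\bd(B)\rangle}
\sum_C\varphi^C_{A,B}u_C^+$ and
$u_B^-u_A^-=v^{\langle\bd(A),\bd(B)\rangle}\sum_C\varphi^C_{A,B}u_C^-$.
\item[(R4)] For each pair $\la,\mu\in\Nn$,
\[
\sum_{0\leq\ga\leq\la,\mu}a^\ga_{\la,\mu}\,
\tK^{\ga}u^-_{A_{\mu-\ga}}u^+_{A_{\la-\ga}}
=\sum_{0\leq\ga\leq\la,\mu}b^\ga_{\la,\mu}\,
\tK^{-\ga}u^+_{A_{\la-\ga}}u^-_{A_{\mu-\ga}} .
\]
\end{itemize}
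Here $\tK^\ga=\prod_{i=1}^n(K_iK_{i+1}^{-1})^{\ga_i}$ with $K_{n+1}=K_1$. The
scalars $a^\ga_{\la,\mu},b^\ga_{\la,\mu}\in\Q(v)$ are written out in
\cite[2.1]{Fu13}, and their values will play no role.

Put $K^\mu=\prod_{i=1}^nK_i^{\mu_i}$ and
$\tu_A^\pm=v^{\dim\End M(A)-\dim M(A)}u_A^\pm$. The triangular decomposition of
the double says that every $x\in\bD$ is uniquely a finite sum
\begin{equation}\label{PBW}
x=\sum_{A,B\in\Thp}\tu_A^+\,h_{A,B}\,\tu_B^-,
\qquad h_{A,B}\in\Q(v)[K_1^{\pm1},\dots,K_n^{\pm1}].
\end{equation}
We call the Laurent polynomials $h_{A,B}$ the \emph{coefficients} of $x$. We
regard a Laurent polynomial $h$ as a function on $\Zn$, where $h(\la)$ is
obtained by setting $K_i=v^{\la_i}$.

An element $y\in\bD$ has weight $\wt(y)=\nu$ if $K_iy=v^{\nu_i}yK_i$ for all
$i$. By (R2), $\bD$ is spanned by weight vectors. Its modified form
(cf.\ \cite[23.1]{Lubk}) is $\dbD=\bigoplus_{\mu\in\Zn}\bD1_\mu$, where
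$1_\mu$ is the class of $1$ in $\bD\big/\sum_i\bD(K_i-v^{\mu_i})$. The product
is given by
\begin{equation}\label{product}
(x1_\la)(y1_\mu)=\delta_{\la,\mu+\wt(y)}\,xy1_\mu
\end{equation}
for weight vectors $y$. For such $y$ one writes $x1_\la y=xy1_{\la-\wt(y)}$.
Then
\begin{equation}\label{evaluate}
\tu_A^+\,h\,\tu_B^-1_\mu=h(\la)\,\tu_A^+1_\la\tu_B^-,
\qquad\text{where }\la=\mu+\wt(\tu_B^-).
\end{equation}
By \eqref{PBW}, the elements $\tu_A^+1_\la\tu_B^-$ with $A,B\in\Thp$ and
$\la\in\Zn$ form a basis of $\dbD$. The lattice $\dD$ is defined to be their
$\sZ$-span.

\section{Integrality in affine quantum Schur algebras}

We use Lusztig's definition of $\Sr$ \cite[\S1]{Lu99}. Let $\F$ be a finite
field and let $V$ be a free $\F[\ep,\ep^{-1}]$-module of rank $r$. A lattice in
$V$ is the $\F[\ep]$-span of a basis of $V$. Let $\sF$ be the set of chains of
lattices $\bL=(L_i)_{i\in\Z}$ with $L_{i-1}\subseteq L_i$ and
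$L_{i-n}=\ep L_i$. The orbits $\sO_C$ of $\operatorname{Aut}(V)$ on
$\sF\times\sF$ are indexed by $C\in\Thr$, where $(\bL,\bL')\in\sO_C$ if
\[
c_{i,j}=\dim_\F\frac{L_i\cap L'_j}{L_{i-1}\cap L'_j+L_i\cap L'_{j-1}}
\qquad(i,j\in\Z).
\]
The $\sZ$-algebra $\Sr$ has a basis $\{e_C\mid C\in\Thr\}$ with
$e_Xe_Y=\sum_Cg_{X,Y,C}\,e_C$. For every $\F$ and every $(\bL,\bL')\in\sO_C$,
the polynomial $g_{X,Y,C}\in\Z[v^2]$ satisfies
\[
g_{X,Y,C}\big|_{v^2=|\F|}
=\#\{\bM\in\sF\mid(\bL,\bM)\in\sO_X,\ (\bM,\bL')\in\sO_Y\}.
\]
For a commutative $\sZ$-algebra $R$ we put $\Sr_R=\Sr\otimes_\sZ R$. The rings
$\Z$ and $\Q$ are $\sZ$-algebras through $v\mapsto1$.

The normalized basis is $[C]=v^{-d_C}e_C$, where $d_C$ is the sum of
$c_{i,j}c_{k,l}$ over $1\leq i\leq n$, $k\leq i$ and $j<l$. We set $[C]=0$ if
$C\notin\Thr$. The $[\diag(\la)]$ with $\la\in\Lanr$ are orthogonal idempotents
with sum $1$, and
\begin{equation}\label{idempotents}
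[\diag(\la)][C]=\delta_{\la,\ro(C)}[C],\qquad
[C][\diag(\la)]=\delta_{\la,\co(C)}[C].
\end{equation}
If $A\in\Thn$ has zero diagonal, put $A(\bo,r)=\sum_{\mu\in\Nn}[A+\diag(\mu)]$.

Pairs of chains have a simple normal form. Given $C\in\Thr$, distribute a basis
of $V$ among the positions $(s,t)$ with $1\leq s\leq n$, putting $c_{s,t}$
vectors at $(s,t)$. This gives a decomposition
$V=\bigoplus_{s,t\in\Z}V_{s,t}$ over $\F$ with $\dim V_{s,t}=c_{s,t}$ and
$\ep V_{s,t}=V_{s-n,t-n}$. The chains
\begin{equation}\label{normal}
L_i=\bigoplus_{s\leq i,\ t\in\Z}V_{s,t},\qquad
L'_j=\bigoplus_{s\in\Z,\ t\leq j}V_{s,t}
\end{equation}
form a pair in $\sO_C$. Since $\sO_C$ is an orbit, every pair in it has this
form. It follows that for $(\bL,\bL')\in\sO_C$ we have
\begin{equation}\label{distance}
\sum_{i=1}^n\dim L_i/(L_i\cap L'_i)=\fd(C).
\end{equation}
It also follows that $L'_i\subseteq L_i$ for all $i$ if $C$ is upper
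triangular, and that $L_i\subseteq L'_i$ for all $i$ if $C$ is lower
triangular.

For $A,B\in\Thp$ and $\la\in\Lanr$ define
\begin{align*}
m_{A,\la,B}&=A(\bo,r)\,[\diag(\la)]\,(\tr B)(\bo,r)\in\Sr,\\
C_{A,\la,B}&=A+\tr B+\diag(\la-\co(A)-\co(B)).
\end{align*}
Distinct triples $(A,\la,B)$ give distinct matrices $C_{A,\la,B}$. Such a
matrix lies in $\Thr$ exactly when $\la\geq\co(A)+\co(B)$, and every element of
$\Thr$ arises in this way.

\begin{Lem}\label{triangular}
For $A,B\in\Thp$ and $\la\in\Lanr$ there is an integer $k$ such that
\[
m_{A,\la,B}\in v^k[C_{A,\la,B}]+\sum_{\fd(C)<\fd(A)}\sZ\,[C].
\]
\end{Lem}

\begin{proof}
Put $X=C_{A,\la,0}$ and $Y=C_{0,\la,B}$, so that $m_{A,\la,B}=[X][Y]$ by
\eqref{idempotents}. If $X$ or $Y$ has a negative entry, then so has
$C_{A,\la,B}$, and $m_{A,\la,B}=0=[C_{A,\la,B}]$. Assume therefore that
$X,Y\in\Thr$. Let $C=C_{A',\la',B'}\in\Thr$ satisfy $\fd(C)\geq\fd(A)$. We must
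show that $g_{X,Y,C}$ is $1$ if $(A',\la',B')=(A,\la,B)$ and is $0$ otherwise.

Fix $\F$, take $(\bL,\bL')\in\sO_C$ as in \eqref{normal}, and define
$\bN\in\sF$ by
\[
N_i=L_i\cap L'_i=\bigoplus_{\max(s,t)\leq i}V_{s,t}.
\]
Suppose that $(\bL,\bM)\in\sO_X$ and $(\bM,\bL')\in\sO_Y$. Since $X$ is upper
triangular and $Y$ is lower triangular, $M_i\subseteq N_i$ for all $i$.
Applying \eqref{distance} twice gives
\[
\fd(A)=\fd(X)=\sum_{i=1}^n\dim L_i/M_i=\fd(C)+\sum_{i=1}^n\dim N_i/M_i .
\]
As $\fd(C)\geq\fd(A)$, the only possibility is $\bM=\bN$.

It remains to see when $\bN$ is counted. The summand $V_{s,t}$ contributes to
the entry $(s,\max(s,t))$ of the matrix of $(\bL,\bN)$, and to the entry
$(\max(s,t),t)$ of the matrix of $(\bN,\bL')$. Thus the first matrix arises
from $C$ by moving the entries below the diagonal along their rows to the
diagonal, and the second by moving the entries above the diagonal along their
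columns to the diagonal. These matrices are $C_{A',\la',0}$ and
$C_{0,\la',B'}$. They equal $X$ and $Y$ if and only if
$(A',\la',B')=(A,\la,B)$.
\end{proof}

\begin{Coro}\label{span}
The elements $m_{A,\la,B}$ span $\Sr$ over $\sZ$.
\end{Coro}

\begin{proof}
Write $C\in\Thr$ as $C_{A,\la,B}$. Then $\fd(C)=\fd(A)$, so $[C]$ lies in the
span by Lemma~\ref{triangular} and induction on $\fd(C)$.
\end{proof}

We now treat the quantum and classical cases together. Let $(R,\Bbbk)$ be
either $(\sZ,\Q(v))$ or $(\Z,\Q)$. By a \emph{polynomial function}
$\Zn\to\Bbbk$ we mean a Laurent polynomial over $\Q(v)$ in
$v^{\la_1},\dots,v^{\la_n}$ in the first case, and a polynomial over $\Q$ in
$\la_1,\dots,\la_n$ in the second. Elements of $\Sr$ and their images in
$\Sr_R\subseteq\Sr_\Bbbk$ are denoted by the same symbols.

\begin{Prop}\label{criterion}
Let $h_{A,B}$ $(A,B\in\Thp)$ be polynomial functions, of which only finitely
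many are nonzero. Put
\[
x_r=\sum_{A,B\in\Thp}\ \sum_{\la\in\Lanr}h_{A,B}(\la)\,m_{A,\la,B}
\in\Sr_\Bbbk .
\]
Then $x_r\in\Sr_R$ for all $r\geq0$ if and only if every $h_{A,B}$ is
$R$-valued on $\Zn$.
\end{Prop}

\begin{proof}
Since $m_{A,\la,B}\in\Sr_R$, the condition is sufficient. We prove necessity by
induction on the number of nonzero $h_{A,B}$. Among these, choose $h=h_{A,B}$
with $\fd(A)$ maximal. It is enough to show that $h$ is $R$-valued, for then we
may subtract its contribution from every $x_r$.

Let $\la\geq\nu:=\co(A)+\co(B)$ and take $r=\sigma(\la)$. By
Lemma~\ref{triangular} and the maximality of $\fd(A)$, the only term of $x_r$
that can involve $[C_{A,\la,B}]$ is $h(\la)m_{A,\la,B}$. So the coefficient of
$[C_{A,\la,B}]$ in $x_r$ is $h(\la)$ times a power of $v$. Hence
\begin{equation}\label{orthant}
h(\la)\in R\quad\text{for all }\la\geq\nu .
\end{equation}

Let $T_i$ be the shift operator $(T_if)(\la)=f(\la+\be_i)$. For large $d$ we
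have
\[
\prod_{j=-d}^{d}(T_i-v^j)\,h=0 .
\]
Indeed, in the first case $T_i-v^j$ kills the monomials of degree $j$ in
$v^{\la_i}$, and in the second case the operator is $(T_i-1)^{2d+1}$. The
product is a polynomial in $T_i$ over $R$ with constant term $-1$. Therefore
$h(\la)$ is an $R$-linear combination of the values $h(\la+k\be_i)$ with
$k\geq1$, and \eqref{orthant} remains true when $\nu$ is replaced by
$\nu-\be_i$. Repeating this step for the various $i$, we reach every
$\la\in\Zn$.
\end{proof}

\section{The integral forms $\dD$ and $\D$}

The natural homomorphism $\zeta_r:\bD\to\Sr_{\Q(v)}$ of \cite[3.6.3]{DDF} is
the algebra homomorphism given by
\[
\zeta_r(K_i)=\sum_{\la\in\Lanr}v^{\la_i}[\diag(\la)],\qquad
\zeta_r(\tu_A^+)=A(\bo,r),\qquad
\zeta_r(\tu_A^-)=(\tr A)(\bo,r).
\]
Thus, if $x\in\bD$ has coefficients $h_{A,B}$, then
\begin{equation}\label{zeta}
\zeta_r(x)=\sum_{A,B\in\Thp}\ \sum_{\la\in\Lanr}h_{A,B}(\la)\,m_{A,\la,B}.
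\end{equation}
Define $\dot\zeta_r:\dbD\to\Sr_{\Q(v)}$ by
$\dot\zeta_r(x1_\mu)=\zeta_r(x)[\diag(\mu)]$. For a weight vector $y$,
multiplication by the $\zeta_r(K_i)$ shows that
$[\diag(\la)]\zeta_r(y)[\diag(\mu)]=0$ unless $\la=\mu+\wt(y)$. Hence
$\dot\zeta_r$ respects the product \eqref{product}. We can now prove (I).

\begin{Thm}\label{modified}
The lattice $\dD$ is a $\sZ$-subalgebra of $\dbD$, and $\dot\zeta_r(\dD)=\Sr$
for all $r\geq0$.
\end{Thm}

\begin{proof}
By \eqref{product}, a product of two basis elements of $\dD$ is either $0$ or
of the form $x1_\mu$ with $x=\tu_A^+\tu_B^-\tu_{A'}^+\tu_{B'}^-$. Every
$\zeta_r$ sends each of the four factors, and hence $x$, into $\Sr$. By
\eqref{zeta} and Proposition~\ref{criterion}, the coefficients of $x$ are
$\sZ$-valued. So $x1_\mu\in\dD$ by \eqref{evaluate}.

The map $\dot\zeta_r$ sends $\tu_A^+1_\la\tu_B^-$ to $m_{A,\la,B}$ if
$\la\in\Lanr$, and to $0$ otherwise. Hence $\dot\zeta_r(\dD)=\Sr$ by
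Corollary~\ref{span}.
\end{proof}

The rest of this section concerns the unmodified algebra and is not needed for
(II). For $t\in\N$ and $\mu\in\Nn$ put
\[
\qb{K_i;0}{t}=\prod_{s=1}^t\frac{K_iv^{1-s}-K_i^{-1}v^{s-1}}{v^s-v^{-s}},
\qquad
\qb K\mu=\prod_{i=1}^n\qb{K_i;0}{\mu_i}.
\]
The value of $\qb K\mu$ at $\la\in\Zn$ is a product of Gaussian binomial
coefficients, so it lies in $\sZ$. For $\la\in\Nn$ this value is $0$ unless
$\la\geq\mu$, and it is $1$ if $\la=\mu$. Let $\Dz$ be the $\sZ$-algebra
generated by the $K_i^{\pm1}$ and the $\qb{K_i;0}{t}$. All its elements are
$\sZ$-valued. The lattice $\D$ consists of those $x\in\bD$ whose coefficients
lie in $\Dz$.

A $\sZ$-valued Laurent polynomial need not lie in $\Dz$ (see
\cite[4.5]{Fu13}), but a parity condition removes the discrepancy.

\begin{Lem}\label{Newton}
Let $\nu\in\Zn$ and $h\in K^\nu\,\Q(v)[K_1^{\pm2},\dots,K_n^{\pm2}]$. If $h$ is
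$\sZ$-valued, then $h\in\Dz$.
\end{Lem}

\begin{proof}
After multiplying by a monomial in the $K_i^{\pm1}$, we may assume that
$h\in\Q(v)[K_1^2,\dots,K_n^2]$. Since $K_i^t\qb{K_i;0}{t}$ is a polynomial of
degree exactly $t$ in $K_i^2$, we can write
$h=\sum_{\mu\in\Nn}c_\mu K^\mu\qb K\mu$ with $c_\mu\in\Q(v)$. For $\la\in\Nn$
we then have
\[
h(\la)\in v^{\la_1^2+\dots+\la_n^2}c_\la
+\sum_{\mu\leq\la,\ \mu\neq\la}\sZ c_\mu .
\]
Induction on $\sigma(\la)$ gives $c_\la\in\sZ$.
\end{proof}

\begin{Thm}[Du--Fu \cite{DF19}]\label{unmodified}
The lattice $\D$ is a $\sZ$-subalgebra of $\bD$, and $\zeta_r(\D)=\Sr$ for all
$r\geq0$.
\end{Thm}

\begin{proof}
We grade $\bD$ by $\Zn/2\Zn$. Give $K_i^{\pm1}$ degree $\be_i$, and let
$p(\ga)$ be the resulting degree of $\tK^{\ga}$. Then $p$ is additive and
$p(-\ga)=p(\ga)$. Give $u_A^+$ degree $p(\bd(A))$ and $u_A^-$ degree $0$. The
relations (R1)--(R3) are homogeneous, and every term of (R4) has degree
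$p(\ga)+p(\la-\ga)=p(\la)$. So the grading is well defined.

The generators of $\Dz$ are homogeneous, so $\D$ is spanned by homogeneous
elements. Let $x,y\in\D$ be homogeneous. By \eqref{zeta}, every $\zeta_r$ sends
$x$ and $y$, and hence $xy$, into $\Sr$. By Proposition~\ref{criterion}, the
coefficients of $xy$ are $\sZ$-valued. They are also homogeneous, because $xy$
is homogeneous and the expression \eqref{PBW} is unique. Lemma~\ref{Newton} now
shows that $xy\in\D$.

For $\la\in\Lanr$, \eqref{zeta} gives
$\zeta_r\big(\tu_A^+\qb K\la\tu_B^-\big)=m_{A,\la,B}$. The second assertion
therefore follows from Corollary~\ref{span}.
\end{proof}

\section{The classical case}

Identify $E_{i,j}\otimes t^l\in\gl$ with $\E_{i,j+ln}$ for $1\leq i,j\leq n$
and $l\in\Z$, and put $H_i=\E_{i,i}$. Let $\mathcal U^+$ (resp.,
$\mathcal U^-$) be the subalgebra of $\Ugl$ generated by the $\E_{i,j}$ with
$i<j$ (resp., $i>j$). Let $\Dpm$ be the $\sZ$-span of the $\tu_A^\pm$, which is
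an algebra by (R3). The lattice $\UZ$ is defined by means of the algebra
isomorphisms $\theta^\pm:\Dpm\otimes_\sZ\Q\to\mathcal U^\pm$ of
\cite[6.1.2]{DDF}. Writing $w_A^\pm=\theta^\pm(\tu_A^\pm\otimes1)$, these are
determined by
\[
w^+_{\E_{i,j}}=\E_{i,j},\qquad w^-_{\E_{i,j}}=\E_{j,i}\qquad(i<j).
\]
By the Poincar\'e--Birkhoff--Witt theorem, every $x\in\Ugl$ is uniquely a
finite sum
\[
x=\sum_{A,B\in\Thp}w_A^+\,h_{A,B}\,w_B^-,\qquad h_{A,B}\in\Q[H_1,\dots,H_n].
\]
We again call the $h_{A,B}$ the coefficients of $x$, and evaluate them at
$\la\in\Zn$ by setting $H_i=\la_i$.

For $\mu\in\Nn$ put $\binom H\mu=\prod_{i=1}^n\binom{H_i}{\mu_i}$. The elements
$w_A^+\binom H\mu w_B^-$ form a basis of $\Ugl$, and $\UZ$ is by definition
their $\Z$-span. Each $\binom H\mu$ is $\Z$-valued. Conversely, if
$h=\sum_\mu c_\mu\binom H\mu$ is $\Z$-valued, then all $c_\mu$ are integers by
induction, because $h(\la)\in c_\la+\sum_{\mu\leq\la,\,\mu\neq\la}\Z c_\mu$ for
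$\la\in\Nn$. Thus
\begin{equation}\label{UZ}
\UZ=\{x\in\Ugl\mid\text{the coefficients of $x$ are $\Z$-valued}\}.
\end{equation}

The natural homomorphism $\eta_r:\Ugl\to\Sr_\Q$ of \cite[\S6.1]{DDF} is the
algebra homomorphism given by
\[
\eta_r(H_i)=\sum_{\la\in\Lanr}\la_i[\diag(\la)],\qquad
\eta_r(\E_{i,j})=\E_{i,j}(\bo,r)\quad(i\neq j).
\]
The homomorphism $\eta_r\circ\theta^\pm$ and the specialization of
$\zeta_r:\Dpm\to\Sr$ agree on the generators $\tu^\pm_{\E_{i,j}}\otimes1$ of
$\Dpm\otimes_\sZ\Q$, so they are equal. Hence $\eta_r(w_A^+)=A(\bo,r)$ and
$\eta_r(w_A^-)=(\tr A)(\bo,r)$. If $x$ has coefficients $h_{A,B}$, it follows
that
\begin{equation}\label{eta}
\eta_r(x)=\sum_{A,B\in\Thp}\ \sum_{\la\in\Lanr}h_{A,B}(\la)\,m_{A,\la,B}.
\end{equation}
We can now prove (II).

\begin{Thm}\label{classical}
We have
\[
\UZ=\bigcap_{r\geq0}\eta_r^{-1}(\Sr_\Z).
\]
In particular, $\UZ$ is a subring of $\Ugl$. Moreover, $\eta_r(\UZ)=\Sr_\Z$ for
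all $r\geq0$.
\end{Thm}

\begin{proof}
In view of \eqref{UZ} and \eqref{eta}, the displayed equality is
Proposition~\ref{criterion} for $R=\Z$. Its right hand side is an intersection
of subrings. For $\la\in\Lanr$, the function $\binom H\la$ is $1$ at $\la$ and
$0$ on the rest of $\Lanr$. Hence
$\eta_r\big(w_A^+\binom H\la w_B^-\big)=m_{A,\la,B}$, and these elements span
$\Sr_\Z$ by Corollary~\ref{span}.
\end{proof}

We end with the description of $\UZ$ through which (II) is obtained in
\cite[6.4, 6.5]{Fu13}. Here it is a consequence of the preceding results. The
algebra $\dD\otimes_\sZ\Q$ has the basis
$b_{A,\la,B}=(\tu_A^+1_\la\tu_B^-)\otimes1$. Its completion $\hD_\Q$ is the
algebra of those formal sums $\sum\beta_{A,\la,B}\,b_{A,\la,B}$, with
$\beta_{A,\la,B}\in\Q$, in which for each $\mu$ only finitely many terms
survive multiplication by $1_\mu$ on the left, and only finitely many on the
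right. Let $\hD_\Z$ consist of the sums with all $\beta_{A,\la,B}\in\Z$.

\begin{Coro}\label{completion}
For $x\in\Ugl$ with coefficients $h_{A,B}$, put
\[
\varphi(x)=\sum_{A,B\in\Thp}\ \sum_{\la\in\Zn}h_{A,B}(\la)\,b_{A,\la,B}.
\]
Then $\varphi:\Ugl\to\hD_\Q$ is an injective algebra homomorphism, and
$\UZ=\varphi^{-1}(\hD_\Z)$.
\end{Coro}

\begin{proof}
The map $\varphi$ is linear and injective, and the last assertion is
\eqref{UZ}. It remains to show that $\varphi$ is multiplicative.

For $h\in\Dz$, the function $\la\mapsto h(\la)|_{v=1}$ is a $\Z$-valued
polynomial $\bar h$, since $K_i^{\pm1}$ gives $1$ and $\qb{K_i;0}{t}$ gives
$\binom{H_i}{t}$. So there is an additive surjection $\pi:\D\to\UZ$ with
$\pi(\tu_A^+h\,\tu_B^-)=w_A^+\bar h\,w_B^-$. For $y\in\D$, formulas
\eqref{zeta}, \eqref{eta} and \eqref{evaluate} give
\[
\eta_r(\pi(y))=\zeta_r(y)\otimes1,\qquad
\varphi(\pi(y))=\sum_{\mu\in\Zn}y1_\mu\otimes1 .
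\]
Recall that $\D$ is a ring by Theorem~\ref{unmodified}. Both right hand sides
are multiplicative in $y$, the second by \eqref{product}. By
Theorem~\ref{classical}, the $\Q$-vector space $\bigcap_r\ker\eta_r$ is
contained in the free abelian group $\UZ$, so it is zero. The first identity
therefore shows that $\pi$ is multiplicative. The second then shows that
$\varphi$ is multiplicative on $\pi(\D)=\UZ$, which spans $\Ugl$.
\end{proof}

\end{document}
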